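# A short proof of half-plane non-coexistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klausen and Kravitz proved that if a translation-invariant percolation on $\mathbb Z^2$ has finitely many infinite clusters, then the percolation and its dual together have at most one infinite cluster in the upper half-plane. We give a short proof from first principles. Let $p_n$ be the probability that $(0,n)$ is the leftmost vertex, in its row, of an infinite half-plane cluster. Horizontal invariance gives $p_0\le p_n$, and vertical invariance gives $p_n\to0$. Hence $p_0=0$, and the theorem follows from the Jordan curve theorem for polygons. The argument also gives a necessary and sufficient condition for the conclusion.

## 1. Introduction

Let $\omega$ be a random spanning subgraph of the square lattice $\mathbb Z^2$. Its edges are called *open* and its connected components *clusters*. The dual configuration $\omega^*$ has vertex set $(\mathbb Z+\frac12)^2$ and consists of the dual edges that cross no open edge. The *height* of a point is its second coordinate, *row $n$* is $\mathbb Z\times\{n\}$, and the *axis* is row $0$.

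Let $N$ be the number of infinite clusters of $\omega$ restricted to heights $\ge0$. Let $N^*$ be the number of infinite clusters of $\omega^*$ restricted to heights $\ge\frac12$.

**Theorem 1** (Klausen–Kravitz). *Suppose that the law of $\omega$ is translation-invariant and that one of the following holds.*

- **(A)** *Almost surely $\omega$ has finitely many infinite clusters.*
- **(B)** *(Finite energy.) For every edge $e$, the conditional probability that $e$ is open, given all other edges, lies in $(0,1)$ almost surely.*

*Then $N+N^*\le1$ almost surely. If the law is also ergodic, then $(N,N^*)$ is almost surely constant, equal to $(1,0)$, $(0,1)$ or $(0,0)$.*

Case (A) is the main theorem of [KK], their Theorem 1.2. Case (B) contains their Theorem 1.1, which they state with uniform finite energy and deduce from case (A) and the Burton–Keane uniqueness theorem [BK].

### Previous proofs

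The proof in [KK] rests on the *ends theorem*: every cluster of an invariant percolation on $\mathbb Z^2$ has at most two ends [BK, BLPS]. This is combined with planar arm counts twice, once to bound $N$ and once to transfer (A) to the dual. The proof also uses ergodic decomposition under horizontal shifts, and it has to exclude "tenuous" clusters.

The simplest previous proof that I know is Timár's [T, Theorem 3]. It covers (A) and (B), and it proves that $N$ and $N^*$ are not both positive. It does not state the uniqueness part of Theorem 1. It has three cases, according to how the half-plane clusters meet the boundary. Under (A), the second case counts the dual clusters that have a lowest row, and then returns to $\omega$ through a lemma on infinite families of two-ended clusters. The third case invokes the ends theorem. In his extension to unimodular planar maps, Timár keeps the three cases, and settles the third by trapping a dual cluster above a bi-infinite open path and applying mass transport in the plane.

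### What is new

Call a cluster **wide** if it contains axis vertices arbitrarily far to the left and arbitrarily far to the right. We use (A) or (B) only to obtain the following property.

> **(W)** Almost surely, every infinite cluster of $\omega$ that meets the upper half-plane is wide.

The main new step is Lemma 2, which shows by the comparison $p_0\le p_n\to0$ that wideness passes from the plane to the half-plane. It uses no planarity, and it replaces both the ends theorem and the trapping argument. A second simplification is to delete the horizontal edges on the boundary of the half-plane, and to place that boundary just below a lowest vertex of the dual cluster. One open path then encloses the dual cluster.

As a result, the proof needs no ends, no ergodic decomposition, no count of full-plane dual clusters and no case analysis. It gives the whole of Theorem 1, including uniqueness. Its only outside input is the Jordan curve theorem for polygons: a simple polygon has a bounded inside and an unbounded outside, and each transversal crossing passes from one to the other.

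The proof also identifies the exact hypothesis.

**Theorem 2.** *For a translation-invariant law, $N+N^*\le 1$ almost surely if and only if (W) holds.*

Section 2 is the complete proof of the main theorem, case (A). Section 3 treats case (B), and Section 4 finishes Theorem 2.

Several ingredients are borrowed. The argument of Lemma 1, the comparison of nested half-planes and the use of an open path to block the dual appear in [KK, Lemma 2.2 and Propositions 2.4 and 2.7]. Identity (I2) below is the simplest case of the mass-transport principle [H, BLPS], and Timár [T] uses it as we do in (I3). Lemma 3 is standard planar duality (compare [T, Lemma 5]); we include a parity proof in the spirit of [T13].

## 2. Proof of the main theorem

From now on the law of $\omega$ is translation-invariant. We use three immediate consequences of invariance.

**(I1)** A random subset of $\mathbb Z$ with shift-invariant law almost surely has no maximum, because the events $\{\max=k\}$, $k\in\mathbb Z$, are disjoint and equally likely. In particular, if it is almost surely finite, then it is almost surely empty.

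**(I2)** Let $\varphi$ be a random, partially defined map from $\mathbb Z$ to $\mathbb Z$ such that $\mathbb P(\varphi(x)=y)$ depends only on $y-x$. Then
$$
\mathbb E\,|\varphi^{-1}(0)|=\sum_x\mathbb P(\varphi(x)=0)=\sum_x\mathbb P(\varphi(0)=-x)=\mathbb P(\varphi(0)\text{ is defined}).
$$
In particular, almost surely every fibre of $\varphi$ is finite.

**(I3)** Consider a random subgraph of $\mathbb Z^2$ whose law is invariant under horizontal shifts. Almost surely, every cluster that has a leftmost axis vertex meets each row in a finite set. Indeed, for row $n$, apply (I2) with $\varphi(x)=y$ when $(y,0)$ is the leftmost axis vertex of the cluster of $(x,n)$. The same holds with "rightmost".

### Step 1. Infinite clusters in the plane are wide

**Lemma 1.** *(A) implies (W).*

*Proof.* Record the greatest and least height of each infinite cluster, whenever they exist. By (A) the recorded set is finite, so by (I1) it is almost surely empty. Hence every infinite cluster meets the axis. Now record the leftmost and rightmost axis vertex of each infinite cluster, whenever they exist. This set is almost surely empty for the same reason. ∎

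### Step 2. Infinite clusters in the half-plane are wide

Let $\omega_m$ be the restriction of $\omega$ to heights $\ge m$, **with the horizontal edges of row $m$ deleted**.

**Lemma 2.** *If (W) holds, then almost surely every infinite cluster of $\omega_0$ is wide.*

*Proof.* An infinite cluster of $\omega_0$ that misses the axis would be a cluster of $\omega$, contrary to (W). So it suffices to show that no infinite cluster of $\omega_0$ has a leftmost or a rightmost axis vertex. We treat leftmost vertices; the other argument is the mirror image.

Call a vertex a *tip* if its cluster in $\omega_0$ is infinite and it is the leftmost vertex of that cluster in its row. For $n\ge0$ put
$$
p_n=\mathbb P\big((0,n)\text{ is a tip}\big).
$$

*Claim 1: $p_0\le p_n$.* By (I3), a cluster with a tip on the axis meets each row in a finite set. Since it is infinite and connected, it meets every row $n\ge0$. It therefore has exactly one tip in row $n$. Put $\varphi(x)=y$ when $(x,n)$ and $(y,0)$ are tips of the same cluster. Then (I2) gives
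$$
p_0=\mathbb E\,|\varphi^{-1}(0)|=\mathbb P(\varphi(0)\text{ is defined})\le p_n .
$$

*Claim 2: $p_n\to0$.* By vertical invariance, $p_n=\mathbb P(L_n)$, where $L_n$ is the event that the cluster of the origin in $\omega_{-n}$ is infinite and contains no vertex $(x,0)$ with $x<0$. If the cluster of the origin in $\omega$ is finite, then no $L_n$ occurs. If it is infinite, then by (W) an open path joins the origin to some $(x,0)$ with $x<0$. This finite path lies in $\omega_{-n}$ for all large $n$. Thus $\mathbf 1_{L_n}\to0$ almost surely, and $p_n\to0$.

Hence $p_0=0$. By horizontal invariance, almost surely there is no tip on the axis. ∎

### Step 3. Planarity

Let $E$ be the event that $\omega$ has an infinite connected subgraph whose heights are bounded below. Let $E^*$ be the same event for $\omega^*$. Both events are translation-invariant. The next lemma is deterministic, and is needed only for the uniqueness part of the theorem.

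**Lemma 3.** *If $N\ge2$, then $E^*$ occurs. If $N^*\ge2$, then $E$ occurs.*

*Proof.* Since $\omega^{**}=\omega$, it suffices to prove the first statement. Let $G$ be the lattice restricted to heights $\ge0$, and let $C,C'$ be distinct infinite clusters of $\omega\cap G$. Let $\Gamma\subseteq\omega^*$ consist of the duals of those edges of $G$ that have exactly one endpoint in $C$. Then $\Gamma$ lies at heights $\ge-\frac12$. Its vertices of height $-\frac12$ have degree at most one. All its other vertices have even degree, since a walk around a unit square enters and leaves $C$ equally often.

Suppose that $E^*$ fails, so that all components of $\Gamma$ are finite. In each component, remove cycles until a forest remains, and then remove leaf-to-leaf paths. This splits the edges of $\Gamma$ into cycles and paths with both endpoints at height $-\frac12$. Close each such path with a horizontal segment. We obtain a family of simple polygons, none of which is crossed by an open edge of $G$.

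A path in $G$ from $C$ to $C'$ crosses $\Gamma$ an odd number of times and avoids the added segments. So it crosses one of the polygons an odd number of times, and one of its endpoints lies inside that polygon. Then $C$ or $C'$ is finite, a contradiction. ∎

**Proposition 4.** *(W) implies both conclusions of Theorem 1.*

*Proof.* The events $E_m=\{\omega_m\text{ has an infinite cluster}\}$, $m\in\mathbb Z$, are nested and equally likely, and their union is $E$. So each of them equals $E$ up to a null set. Since $E_0\subseteq\{N\ge1\}\subseteq E$, and since the same nesting argument applies to dual half-planes,
$$
\{N\ge1\}=E\quad\text{and}\quad\{N^*\ge1\}=E^*\qquad\text{up to null sets.}\tag{1}
$$
By Lemma 2 and vertical invariance, almost surely on $E$ the following holds: for every $m$, some cluster of $\omega_m$ meets row $m$ arbitrarily far in both directions.

Suppose that $E^*$ also occurs, and let $D$ be an infinite connected subgraph of $\omega^*$ whose heights are bounded below. Let $f=(x+\frac12,m+\frac12)$ be a lowest vertex of $D$. Choose a simple path in $\omega_m$ from $(a,m)$ to $(b,m)$, where $a\le x<b$. It meets row $m$ only at its endpoints, because the vertices of that row have degree at most one in $\omega_m$. Together with the segment from $(a,m)$ to $(b,m)$, it forms a simple polygon.

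The point $f$ is inside this polygon, since the downward half-line from $f$ crosses the polygon exactly once. But $D$ cannot cross the path, which is open, or the segment, which lies below $D$. So $D$ is finite, a contradiction. Therefore
$$
\mathbb P(E\cap E^*)=0.\tag{2}
$$

If $N+N^*\ge2$, then both $E$ and $E^*$ occur, by their definitions and Lemma 3. So (2) gives $N+N^*\le1$ almost surely. By (1), it follows that $(N,N^*)=(\mathbf 1_E,\mathbf 1_{E^*})$ almost surely. For an ergodic law this pair is almost surely constant. ∎

Lemma 1 and Proposition 4 prove Theorem 1 under (A).

## 3. Finite energy

One can reduce (B) to (A) by quoting uniqueness of the infinite cluster, as in [KK]. To keep the paper self-contained, we check (W) directly. The local modifications are adapted from [T].

**Lemma 5.** *(B) implies (W).*

*Proof.* Identity (I2) holds, with the same proof, for maps from $\mathbb Z^2$ to $\mathbb Z^2$. Send each vertex to the unique lowest vertex of its cluster, when there is one. The fibres are finite, so almost surely no infinite cluster has a unique lowest vertex. Likewise none has a unique highest vertex.

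Under (B), changing the state of a fixed edge preserves null sets. There are only countably many finite sets of edges. So almost surely these two statements hold for every configuration that differs from $\omega$ in finitely many edges.

Suppose that an infinite cluster $C$ is not wide. By (I3) it has finitely many axis vertices, possibly none. Close all edges at these vertices. This splits $C$ into finitely many clusters. One of them, $C'$, is infinite and misses the axis. Say that $C'$ lies above the axis; the other case is symmetric.

Let $v$ be a lowest vertex of $C'$, and put $w=v-(0,1)$. Open the edge $vw$ and close the other three edges at $w$. Now $C'\cup\{w\}$ is an infinite cluster with a unique lowest vertex, a contradiction. ∎

With Proposition 4, this completes the proof of Theorem 1.

## 4. Condition (W) is necessary

*Proof of Theorem 2.* Sufficiency is Proposition 4. For necessity, we only need to assume that $N<\infty$ almost surely.

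Consider the least heights of those infinite clusters of $\omega$ that are bounded below. They form a shift-invariant random set with at most $N$ non-negative elements. If this set is nonempty then it has a maximum, so by (I1) it is almost surely empty. Hence every infinite cluster that meets the upper half-plane meets the axis.

Now let $C$ be an infinite cluster with a leftmost axis vertex. By (I3), it meets each row in a finite set. Apply (I2) on $\mathbb Z^2$, sending each vertex to the leftmost vertex of the highest row of its cluster, when this exists. The fibres are finite, so $C$ has no highest row.

The restriction of $C$ to heights $\ge0$ is therefore infinite. It has finitely many components, since each contains an axis vertex, so one of them is infinite. It follows that there are at most $N$ such clusters $C$. Their leftmost axis vertices form a finite shift-invariant random set, which is almost surely empty by (I1). The same argument applies to rightmost axis vertices, and (W) follows. ∎

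Condition (W) can hold when both (A) and (B) fail. An example is the stacked random walk of [KK, Section 5], whose infinitely many clusters are vertical translates of the graph of a two-sided simple random walk. By recurrence, each of them is wide.
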